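\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dsd}{$(\mathbf{DSD})_{\mathbf T}$}
\newcommand{\ssd}{$(\mathbf{SSD})$}
\newcommand{\ocp}{$(\mathbf{OCP})_{\mathbf T}$}
\newcommand{\sop}{$(\mathbf{SOP})$}
\newcommand{\UL}{\overline{\mathcal U}_L}
\newcommand{\eps}{\varepsilon}

\title{Exponential shape turnpike for linear parabolic PDE models\\ with a Lagrange cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a linear parabolic equation whose source is a time-varying shape of limited volume, chosen to minimize a quadratic tracking cost. Lance, Tr\'elat and Zuazua proved an integral turnpike property for the state and the adjoint of this problem, and conjectured an exponential one for the state, the adjoint and the shape. We first prove the exponential estimate for the state and the adjoint, for arbitrary data and with a sharp rate. We then prove it for the control, again for arbitrary data and even when relaxation occurs, outside an exponentially small set of times. The main tool is a weak-type estimate for fourth-order elliptic equations with absorption. For the heat equation we remove the exceptional times, and so obtain the conjecture as stated, under explicit conditions. These cover almost every smooth target, all large targets, and all subharmonic targets for which the volume constraint is saturated.
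\end{abstract}

\section{Introduction}

Let us first describe the question informally. A diffusion process is fed through a region $\omega(t)$ of limited volume, which can be redesigned at every instant. The aim is to keep the state close to a target $y_d$ over a long time $T$:
\[
\min_{\omega(\cdot)}\ \frac1{2T}\int_0^T\|y(t)-y_d\|^2\,dt,\qquad \partial_ty+Ay=\chi_{\omega(t)}.
\]
The corresponding static problem is to minimize $\|y-y_d\|$ among the equilibria $Ay=\chi_\omega$. Let $(y_T,p_T,\omega_T)$ and $(\bar y,\bar p,\bar\omega)$ be the optimal states, adjoint states and shapes of the two problems. The turnpike principle predicts that the first triple is close to the second, except near $t=0$ and $t=T$.

This problem was introduced by Lance, Tr\'elat and Zuazua \cite{LTZ}. They proved that
\begin{equation}\label{integral}
\int_0^T\big(\|y_T(t)-\bar y\|^2+\|p_T(t)-\bar p\|^2\big)\,dt\le M
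\end{equation}
with $M$ independent of $T$, together with a measure-turnpike property. Their estimate on the shapes concerns only a terminal (Mayer) cost. For the integral (Lagrange) cost above, their simulations led them to conjecture that
\begin{equation}\label{conj}
\|y_T(t)-\bar y\|+\|p_T(t)-\bar p\|+\|\chi_{\omega_T(t)}-\chi_{\bar\omega}\|\le M\big(e^{-\mu t}+e^{-\mu(T-t)}\big)
\end{equation}
for a.e.\ $t\in[0,T]$. The question is recorded as open in the survey \cite[Section 4.7]{TZsurvey}.

Exponential turnpike estimates are well established when the control is unconstrained and penalized in the cost \cite{PZ,TZ,TZZ,GSS}; see \cite{SY,TZZBurgers} for recent developments. The usual proofs rely on the hyperbolicity of the linearized optimality system. As pointed out in \cite{Trelat}, linearization is not available when the steady control saturates the constraints, and a shape saturates them at every point. Dissipativity can handle constraints, and gives integral and measure turnpike properties \cite{TZhang}. For a bilinear problem with similar constraints, Mazari and Ruiz-Balet \cite{MRB} obtained an integral turnpike property for the control, assuming that the static optimal sets are smooth and nondegenerate. Stability estimates for bang-bang controls likewise assume a growth condition, typically on the level sets of the adjoint \cite{DH,QW,DJV}.

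We prove the part of \eqref{conj} concerning the state and the adjoint for all data (Theorem~\ref{thm:state}). We prove the whole of \eqref{conj} for all data outside an exponentially small set of times, with no growth condition (Theorem~\ref{thm:control}). For the heat equation, we prove \eqref{conj} at almost every time for large classes of targets (Theorem~\ref{thm:shape}), and we give a version in the Hausdorff distance (Theorem~\ref{thm:hausdorff}). We do not know whether the exceptional times can be removed for every target in $L^2$.

\section{Exponential shape turnpike for linear parabolic equations}

We use the following notation:
\begin{itemize}
\item $|E|$ is the Lebesgue measure of a set $E$, and $\chi_E$ is its characteristic function;
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of $L^2(\Omega)$;
\item $d_{\mathcal H}$ is the Hausdorff distance between the closures of two bounded sets;
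\item $C$ is a positive constant, independent of $t$ and $T$, which may change from line to line.
\end{itemize}

Let $\Omega\subset\mathbf R^d$, $d\ge1$, be a bounded connected Lipschitz open set, and let
\[
Ay=-\sum_{i,j=1}^d\partial_{x_j}(a_{ij}\partial_{x_i}y)+b\cdot\nabla y+cy,\qquad
A^*p=-\sum_{i,j=1}^d\partial_{x_i}(a_{ij}\partial_{x_j}p)-b\cdot\nabla p+c^*p,
\]
where $c^*=c-\operatorname{div}b$. The matrix $(a_{ij})$ is symmetric and uniformly elliptic, $a_{ij},b_i\in C^1(\overline\Omega)$ and $c^*\in C^2(\overline\Omega)$. We assume that
\begin{equation}\label{lambda}
\lambda=\inf\big\{\langle Av,v\rangle\ \big|\ v\in H^1_0(\Omega),\ \|v\|=1\big\}>0.
\end{equation}
Then $A$ is coercive on $H^1_0(\Omega)$, which is the purpose of the condition on the ellipticity constant in \cite{LTZ}. If $b=0$, then $\lambda$ is the first Dirichlet eigenvalue of $A$. Since $A-A^*$ has order one, $A$ and $A^*$ have the same domain $D(A)=\{v\in H^1_0(\Omega)\mid Av\in L^2(\Omega)\}$, and $\|Av\|\le C\|A^*v\|$ on it. We set
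\[
e_T(t)=e^{-\lambda t}+e^{-\lambda(T-t)}.
\]

\subsection{Setting}

Fix $L\in(0,1)$ and $y_0,y_d\in L^2(\Omega)$. Let $\mathcal U_L$ be the class of measurable sets $\omega\subset\Omega$ with $|\omega|\le L|\Omega|$.

\paragraph{Dynamical optimal shape design problem \dsd.} Among measurable paths $t\mapsto\omega(t)\in\mathcal U_L$, minimize $\frac1{2T}\int_0^T\|y(t)-y_d\|^2\,dt$, where
\[
\partial_ty+Ay=\chi_{\omega(t)},\qquad y_{|\partial\Omega}=0,\qquad y(0)=y_0.
\]

\paragraph{Static optimal shape design problem \ssd.} Among $\omega\in\mathcal U_L$, minimize $\frac12\|y-y_d\|^2$, where $Ay=\chi_\omega$ and $y_{|\partial\Omega}=0$.

\subsection{Preliminaries}

\paragraph{Convexification.} Replacing $\chi_\omega$ by an element of
\[
\UL=\Big\{a\in L^\infty(\Omega;[0,1])\ \Big|\ \int_\Omega a\le L|\Omega|\Big\}
\]
gives two convex problems, \ocp\ and \sop. By weak compactness and strict convexity, they have unique solutions $a_T$ and $\bar a$. Shapes, and paths of shapes, are weak-star dense among convexified controls, and both costs are weak-star continuous. Hence, whenever optimal shapes exist, $a_T(t)=\chi_{\omega_T(t)}$ and $\bar a=\chi_{\bar\omega}$. We state our results for $a_T$ and $\bar a$, so that they apply both to optimal shapes and in the presence of relaxation.

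\paragraph{Optimality conditions.} The optimal controls are characterized as follows \cite[Chapters 2 and 3]{Lions}. With homogeneous Dirichlet conditions in all equations,
\begin{gather*}
\partial_ty_T+Ay_T=a_T,\quad y_T(0)=y_0,\qquad \partial_tp_T-A^*p_T=y_T-y_d,\quad p_T(T)=0,\\
A\bar y=\bar a,\qquad -A^*\bar p=\bar y-y_d.
\end{gather*}
Moreover, $\bar a$ maximizes $(\bar p,\cdot)$ over $\UL$, and $a_T(t)$ maximizes $(p_T(t),\cdot)$ over $\UL$ for a.e.\ $t$.

For $p\in L^2(\Omega)$, let $s(p)$ be the least $s\ge0$ such that $|\{p>s\}|\le L|\Omega|$. By the bathtub principle \cite[Theorem 1.14]{LL}, any maximizer $a$ of $(p,\cdot)$ over $\UL$ satisfies
\begin{equation}\label{bathtub}
a=1\ \text{on }\{p>s(p)\},\qquad a=0\ \text{on }\{p<s(p)\},\qquad \int_\Omega a=L|\Omega|\ \text{ if }s(p)>0.
\end{equation}
We write $s_T(t)=s(p_T(t))$ and $\bar s=s(\bar p)$.

\subsection{Main results}

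\paragraph{Exponential turnpike for the state and the adjoint.}

\begin{thm}\label{thm:state}
There exists $M>0$, depending only on $A$, $\Omega$, $\|y_0\|$ and $\|y_d\|$, such that
\[
\|y_T(t)-\bar y\|+\|p_T(t)-\bar p\|\le M\big(e^{-\lambda t}+e^{-\lambda(T-t)}\big)\qquad\forall T>0,\quad\forall t\in[0,T].
\]
If $b=0$, there are data for which the reverse inequality also holds, with another positive constant.
\end{thm}

Integration in time gives \eqref{integral}. The set of times at which the left-hand side exceeds $\eps$ has measure at most $\frac2\lambda\log^+(2M/\eps)$, whereas the bound in \cite{LTZ} is of order $\eps^{-2}$.

\paragraph{Exponential turnpike for the control.} For convexified controls, \eqref{conj} reads
\begin{equation}\label{ET}
\|y_T(t)-\bar y\|+\|p_T(t)-\bar p\|+\|a_T(t)-\bar a\|\le M\big(e^{-\mu t}+e^{-\mu(T-t)}\big).
\end{equation}
The last term on the left is the difficult one. The control is a discontinuous function of the adjoint, and $\bar p$ may be arbitrarily flat near the level $\bar s$. Moreover, rapid oscillations of the control have almost no effect on the state.

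\begin{thm}\label{thm:control}
There exist $k\ge2$, depending only on $A$ and $\Omega$, and $M>0$, depending also on $\|y_0\|$ and $\|y_d\|$, such that
\begin{equation}\label{window}
\int_{(t-1,t+1)\cap(0,T)}\|a_T(r)-\bar a\|^k\,dr\le Me_T(t)^2\qquad\forall T>0,\quad\forall t\in[0,T].
\end{equation}
Moreover, \eqref{ET} holds with $\mu=\lambda/k$ for all $t\in[0,T]$ outside a set $P_T$ satisfying
\[
|P_T\cap(\tau,T-\tau)|\le Me^{-\lambda\tau}\qquad\forall\tau\in[0,T/2].
\]
\end{thm}

\paragraph{Exponential shape turnpike at almost every time.}

\begin{defn}
A measurable function $\varphi$ is \emph{nondegenerate on} $D\subset\Omega$ if there exist $C,\kappa>0$ such that $|D\cap\{|\varphi|\le\eps\}|\le C\eps^\kappa$ for all $\eps>0$. When $D=\Omega$ we simply call it \emph{nondegenerate}.
\end{defn}

Let $y^{s,1}\in H^1_0(\Omega)$ be the solution of $-\Delta y^{s,1}=1$.

\begin{thm}\label{thm:shape}
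Let $A=-\Delta$, and suppose that \ssd\ has a solution $\bar\omega$. Assume one of the following.
\begin{enumerate}[(i)]
\item $y_d\ge y^{s,1}$.
\item $y_d\in H^2(\Omega)$, the function $g=-\Delta y_d$ is either nonpositive or H\"older continuous on $\overline\Omega$, and one of these conditions holds:
\begin{enumerate}[(a)]
\item $g$ and $g-1$ are nondegenerate;
\item $g-1$ is nondegenerate and $|\bar\omega|=L|\Omega|$;
\item $g$ is nondegenerate and $\bar s>0$.
\end{enumerate}
\end{enumerate}
Then, for every $y_0\in L^2(\Omega)$, there exist $M,\mu>0$ such that \eqref{ET} holds for every $T>0$ and a.e.\ $t\in[0,T]$. In particular, optimal shapes satisfy \eqref{conj}. The existence of $\bar\omega$ is automatic in case (i), and in case (ii) when $g\le0$.
\end{thm}

\begin{rem}
For the heat equation, the conjecture therefore holds in the following situations.
\begin{enumerate}
\item \emph{Almost every smooth target.} Let $y_d\in C^{2,\alpha}(\overline\Omega)$. By Fubini's theorem, $\int_\Omega|g-\varrho|^{-1/2}<\infty$ for a.e.\ $\varrho\in\mathbf R$. Hence the target $y_d+\varrho|x|^2$ satisfies (a) for a.e.\ $\varrho$.
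\item \emph{Every target analytic near $\overline\Omega$, if $\bar s>0$.} A nonzero analytic function is nondegenerate, so (b) or (c) applies.
\item \emph{Every subharmonic target in $H^2(\Omega)$, if the volume constraint is saturated.} This is (b). If $\Delta y_d$ is bounded below by a positive constant, (a) applies and saturation is not needed.
\item \emph{The two cases in which \cite[Theorem 1]{LTZ} asserts the existence of both optimal shapes.} One of them implies (i). In the other, $y_d$ lies below $0$ and below the uncontrolled solution. Then $a_T=\bar a=0$ by the maximum principle, and Theorem~\ref{thm:state} suffices.
\end{enumerate}
\end{rem}

\paragraph{Exponential turnpike in the Hausdorff distance.} When the static interface is regular, the shapes converge at the full rate $\lambda$.

\begin{thm}\label{thm:hausdorff}
Let $A=-\Delta$ and $d\le3$. Assume that $\bar s>0$, $\bar p\in C^1(\Omega)$ and $\nabla\bar p\ne0$ on $\{\bar p=\bar s\}$. Let $\bar\omega=\{\bar p>\bar s\}$. There exist $M,\tau>0$, independent of $T$, such that, for a.e.\ $t\in[\tau,T-\tau]$,
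\[
d_{\mathcal H}(\omega,\bar\omega)+\|a_T(t)-\chi_{\bar\omega}\|_{L^1(\Omega)}\le Me_T(t)
\]
for every set $\omega$ with $\{p_T(t)>s_T(t)\}\subset\omega\subset\{p_T(t)\ge s_T(t)\}$.
\end{thm}

By \eqref{bathtub}, an optimal shape $\omega_T(t)$ is such a set $\omega$, up to a null set.

\section{Proofs}

Set $z=y_T-\bar y$, $q=p_T-\bar p$, $u=a_T-\bar a$ and $\sigma=s_T-\bar s$. Then
\begin{equation}\label{system}
\partial_tz+Az=u,\qquad\partial_tq-A^*q=z,\qquad z(0)=y_0-\bar y,\qquad q(T)=-\bar p.
\end{equation}
The maximization conditions and \eqref{bathtub} give, for a.e.\ $t$,
\begin{equation}\label{signs}
(u(t),q(t))\ge0,\qquad u(t)\,\big(q(t)-\sigma(t)\big)\ge0\quad\text{a.e. in }\Omega.
\end{equation}
By \eqref{lambda}, the semigroups $e^{-tA}$ and $e^{-tA^*}$ have norm at most $e^{-\lambda t}$. Since $|u|\le1$, Duhamel's formula gives
\begin{equation}\label{apriori}
\|z(t)\|+\|q(t)\|\le C\qquad\forall t\in[0,T],
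\end{equation}
where $C$ depends only on $A$, $\Omega$, $\|y_0\|$ and $\|y_d\|$. It is therefore enough to prove the estimate of Theorem~\ref{thm:state} and \eqref{window} for $t\in[4,T-4]$. For such $t$ we write $I_j=(t-j,t+j)$.

\subsection{Proof of Theorem \ref{thm:state}}

\emph{Step 1: decay on time windows.} From \eqref{system}, \eqref{signs} and \eqref{lambda},
\begin{equation}\label{mono}
\frac d{dt}(z,q)=\|z\|^2+(u,q)\ge\|z\|^2,\qquad \frac d{dt}\|q\|^2\ge2\lambda\|q\|^2+2(z,q).
\end{equation}
The monotonicity of $(z,q)$ is classical for convex problems \cite{Rock}, and it is the source of \eqref{integral} in \cite{LTZ}. We use the modified quantity $F=(z+\lambda q,q)$, which satisfies
\begin{equation}\label{F}
F'\ge\|z+\lambda q\|^2+\lambda^2\|q\|^2\ge2\lambda|F|.
\end{equation}
Thus both $e^{2\lambda t}F$ and $e^{-2\lambda t}F$ are nondecreasing, so that
\[
e^{-2\lambda t}F(0)\le F(t)\le e^{-2\lambda(T-t)}F(T).
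\]
By \eqref{apriori}, $|F|\le Ce_T^2$ on $[0,T]$. Integrating the first inequality in \eqref{F} over $I_4$ gives
\[
\int_{I_4}\big(\|z\|^2+\|q\|^2\big)\le Ce_T(t)^2.
\]

\emph{Step 2: time derivatives.} Inequality \eqref{maxreg} of the appendix, applied to $q$, gives $\int_{I_3}\|\partial_tq\|^2\le Ce_T(t)^2$. We now take difference quotients, as in the theory of second-order monotone evolution equations \cite[Chapter V]{Barbu}. For small $h>0$, let $z_h=(z(\cdot+h)-z)/h$, and define $q_h$ and $u_h$ likewise. These functions solve the two equations in \eqref{system}. The maximization conditions at times $r$ and $r+h$ give $(u_h(r),q_h(r))\ge0$. Hence $\frac d{dt}(z_h,q_h)\ge\|z_h\|^2$, as in \eqref{mono}.

Let $\eta\in C_c^\infty(I_3)$ be a fixed cutoff equal to $1$ on $I_2$. Then
\[
\int\eta^2\|z_h\|^2\le-2\int\eta\eta'\,(z_h,q_h).
\]
By the Cauchy--Schwarz inequality,
\[
\int_{I_2}\|z_h\|^2\le4\int(\eta')^2\|q_h\|^2\le C\int_{I_3}\|\partial_tq\|^2\le Ce_T(t)^2.
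\]
Applying \eqref{maxreg} to $q_h$, we get $\int_{I_1}\|A^*q_h\|^2\le Ce_T(t)^2$. Letting $h\to0$, we conclude that $\partial_tq\in L^2(I_1;D(A))$ and
\begin{equation}\label{derivatives}
\int_{I_1}\big(\|z\|^2+\|q\|^2+\|\partial_tz\|^2+\|\partial_tq\|^2+\|A\partial_tq\|^2\big)\le Ce_T(t)^2.
\end{equation}
The embedding $H^1(I_1;L^2(\Omega))\subset C(\overline{I_1};L^2(\Omega))$ gives the estimate of the theorem.

\emph{Step 3: sharpness.} Let $b=0$, and let $\phi\ge0$ be the first eigenfunction, with $\|\phi\|=1$. Take $y_0=\phi$ and $y_d=-\phi$. The adjoint states associated with the zero control are nonpositive multiples of $\phi$, so $a_T=\bar a=0$. Solving \eqref{system}, we find
\[
z=e^{-\lambda t}\phi,\qquad \lambda q=\Big(e^{-\lambda(T-t)}-\tfrac12e^{-\lambda t}+\tfrac12e^{-\lambda(2T-t)}\Big)\phi .
\]
Therefore $\frac32\|z(t)\|+\lambda\|q(t)\|\ge e_T(t)$. \qed

\subsection{Proof of Theorem \ref{thm:control}}

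We will freeze the time and view \eqref{system} as an elliptic equation
\[
AA^*w+u=f,\qquad uw\ge0,
\]
in which $w$ and $f$ are small. For a second-order equation, testing with the sign of $w$ bounds $u$ in $L^1$ \cite{BS}. This argument is not available at order four, and we replace it by a weak-type estimate with a small exponent (Lemma~\ref{lem:weak}).

We start with a real-variable lemma, which will also be used for Theorem~\ref{thm:shape}. Its proof is inspired by Bourgain's argument on the dimension of harmonic measure \cite{Bourgain} and by the $W^{2,\eps}$ estimates that go back to Lin \cite{Lin}. A fixed proportion of each cube is shown to be harmless, and this outweighs the loss on the rest of the cube once the exponent is small.

Cubes are open, with sides parallel to the axes. For a cube $Q$, we denote by $\ell(Q)$ its side length and by $\rho Q$ the concentric cube of side $\rho\ell(Q)$. We set
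\[
[\varphi]_Q=\frac1{|Q|}\int_Q|\varphi|.
\]

\begin{lem}\label{lem:cubes}
Let $N,C_0>0$. There exist $\theta\in(0,1)$ and $C>0$, depending only on $N$, $C_0$ and $\Omega$, with the following property. Let $w\in W^{1,1}(\Omega)$, let $E\subset\{w\ne0\}$ be measurable, and let $\delta>0$. Put
\[
m(Q)=1+\ell(Q)^{-N}[w]_Q.
\]
Assume that every cube $Q\subset\Omega$ with $|E\cap Q|>0$ satisfies
\begin{gather}
[\nabla w]_{\frac12Q}\le C_0\,\ell(Q)^{N-1}m(Q),\tag{H1}\label{H1}\\
\big|E\cap\tfrac12Q\cap\{|w|\ge\gamma\,\ell(Q)^Nm(Q)\}\big|\le\delta\gamma^{-2}m(Q)\,|Q|\qquad\forall\gamma\in(0,1].\tag{H2}\label{H2}
\end{gather}
Then $|E|\le C\delta^\theta\big(1+\|w\|_{L^1(\Omega)}\big)^\theta$.
\end{lem}

\begin{proof}
Let $n=N+d$. For cubes $R\subset Q$ we have
\begin{equation}\label{scale}
m(R)\le\big(\ell(Q)/\ell(R)\big)^nm(Q).
\end{equation}
Let $\theta\in(0,\frac1{4n}]$, to be fixed below, and set
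\[
B=\sup_{Q\subset\Omega}\frac{|E\cap Q|}{(\delta m(Q))^\theta|Q|}.
\]
Since $m\ge1$, we have $B\le\delta^{-\theta}<\infty$. We will bound $B$ in terms of $d$, $N$ and $C_0$. In Steps 1--3, all constants depend only on these three numbers, and not on $\theta$.

Fix a cube $Q\subset\Omega$ and write $m_0=m(Q)$. If $\delta m_0>1$, the quotient defining $B$ is at most $1$ for this cube. Assume from now on that $\delta m_0\le1$.

\smallskip
\emph{Step 1: stopping cubes.} Let $K=(8d\,3^d)^n$. Call a dyadic subcube $R$ of $Q$ \emph{heavy} if $\ell(R)^{-N}[w]_R>Km_0$. By \eqref{scale}, heavy cubes satisfy
\begin{equation}\label{small}
\ell(R)<\frac{\ell(Q)}{8d\,3^d}.
\end{equation}
Let $\mathcal R$ be the family of maximal heavy cubes. They are disjoint. By Lebesgue's differentiation theorem they cover almost all of $Q\cap\{w\ne0\}$, hence of $E\cap Q$. By \eqref{scale}, any dyadic cube $R$ whose parent is not heavy satisfies
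\begin{equation}\label{child}
m(R)\le C_1m_0,\qquad C_1=2^{n+1}K.
\end{equation}
This applies in particular to every $R\in\mathcal R$.

Consider the cubes $S\in\mathcal R$ such that $3S$ is maximal for inclusion in $\{3R\mid R\in\mathcal R\}$. Side lengths are dyadic and bounded above, so every $R\in\mathcal R$ lies in one of these cubes $3S$. Let $\mathcal S$ consist of those that also satisfy $3S\subset Q$. The discarded ones touch $\partial Q$, so by \eqref{small} their total volume is at most $3^{-d}|Q|/4$. Thus
\begin{equation}\label{many}
\sum_{S\in\mathcal S}|S|\ge3^{-d}\Big(\sum_{R\in\mathcal R}|R|-\frac{|Q|}4\Big).
\end{equation}

Let $S\in\mathcal S$, and let $P$ be the parent of one of the $3^d$ dyadic cubes of side $\ell(S)$ that make up $3S$. Then $3S\subsetneq3P$. If $P$ were heavy, it would lie in some $R\in\mathcal R$, and $3S\subsetneq3R$ would contradict maximality. So \eqref{child} applies to all these $3^d$ cubes, and
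\begin{equation}\label{doubling}
m(2S)\le Cm_0\qquad\forall S\in\mathcal S.
\end{equation}

\emph{Step 2: a gain on each cube of $\mathcal S$.} Put $\beta=B(C_1\delta m_0)^\theta$. By \eqref{child},
\begin{equation}\label{nogain}
|E\cap R|\le\beta|R|\qquad\forall R\in\mathcal R.
\end{equation}
We claim that there is $c_0\in(0,1)$ such that, if $\theta$ is small enough,
\begin{equation}\label{gain}
|E\cap S|\le\big(1-\tfrac{c_0}2\big)\beta|S|+C\delta m_0|S|\qquad\forall S\in\mathcal S.
\end{equation}
We may assume that $|E\cap S|>0$, so that \eqref{H1} and \eqref{H2} hold on $2S$. On $S$, define
\[
v=\frac{|w|}{m_0\,\ell(S)^N}.
\]
Since $S$ is heavy and satisfies \eqref{child}, we have $4\le[v]_S\le C_1$. By \eqref{H1} and \eqref{doubling}, $\ell(S)[\nabla v]_S\le C$. Sobolev's inequality then gives $[v^{1+1/d}]_S\le C$.

Let $v_j$ be obtained by averaging $v$ on each dyadic subcube of $S$ of generation $j$, that is, of side $2^{-j}\ell(S)$. By the inequalities of H\"older and Jensen,
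\[
2\le\big[v_j\chi_{\{v_j\ge2\}}\big]_S\le C\Big(\frac{|\{v_j\ge2\}|}{|S|}\Big)^{1/(d+1)}.
\]
Hence $|\{v_j\ge2\}|\ge c_0|S|$, with $c_0\in(0,1)$ independent of $j$. Poincar\'e's inequality gives $[v_j-v_{j-1}]_S\le C2^{-j}$. Therefore the set
\[
D_j=\{|v_j-v_{j-1}|>2^{-j/2}\},
\]
which is a union of cubes of generation $j$, has measure at most $C_22^{-j/2}|S|$.

Fix $J$ such that $\sum_{j>J}2^{-j/2}\le1$ and $C_2\sum_{j>J}2^{-j/4}\le c_0/4$. Since $v_j\to v$ a.e., we have, up to a null set,
\[
S=\{v\ge1\}\cup\{v_J<2\}\cup\bigcup_{j>J}D_j.
\]
By \eqref{doubling} and \eqref{H2} on $2S$, with a fixed small $\gamma$, we have $|E\cap\{v\ge1\}|\le C\delta m_0|S|$. For a cube $R\subset S$ of generation $j$, \eqref{scale} and the definition of $B$ give $|E\cap R|\le2^{jn\theta}\beta|R|$. Since $n\theta\le1/4$, it follows that
\[
|E\cap S|\le C\delta m_0|S|+\Big(2^{Jn\theta}(1-c_0)+\frac{c_0}4\Big)\beta|S|.
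\]
This proves \eqref{gain} as soon as $2^{Jn\theta}(1-c_0)\le1-3c_0/4$.

\smallskip
\emph{Step 3: the bound on $B$.} We sum \eqref{gain} over $\mathcal S$ and \eqref{nogain} over $\mathcal R\setminus\mathcal S$. Using \eqref{many} and $\sum_{\mathcal R}|R|\le|Q|$, we obtain
\[
|E\cap Q|\le(1-c_1)\beta|Q|+C\delta m_0|Q|,\qquad c_1=\tfrac38\,3^{-d}c_0.
\]
Decrease $\theta$ so that $\rho=(1-c_1)C_1^\theta<1$. Since $\delta m_0\le(\delta m_0)^\theta$, the last bound is at most $(\rho B+C)(\delta m_0)^\theta|Q|$. Taking the supremum over $Q$ gives $B\le\max(1,\rho B+C)$. As $B$ is finite, $B\le\max(1,C/(1-\rho))$.

\smallskip
\emph{Step 4: summation over $\Omega$.} Up to a null set, $\Omega$ is the disjoint union of the maximal dyadic cubes of $\mathbf R^d$ that it contains. Those of side $\ell$ lie within distance $2\sqrt d\,\ell$ of $\partial\Omega$. Since $\Omega$ is Lipschitz, their total volume is at most $C\ell$. Each of them satisfies $m(Q)\le C\ell^{-n}(1+\|w\|_{L^1(\Omega)})$. The lemma follows because the sum of $\ell^{1-n\theta}$ over dyadic $\ell\le\operatorname{diam}\Omega$ is finite.
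\end{proof}

We will use the following standard fact. If $w\in H^1(\Omega)$ and $Aw\in L^2(\Omega)$, then $w\in H^2_{\rm loc}(\Omega)$ \cite[Theorem 8.8]{GT}. The gradient of a Sobolev function vanishes a.e.\ on each of its level sets \cite[Lemma 7.7]{GT}. Applying this to $w$ and then to $\nabla w$, we get
\begin{equation}\label{level}
Aw=0\quad\text{a.e. on }\{w=0\}.
\end{equation}
The same holds for $A^*$.

\begin{lem}\label{lem:weak}
There exist $\theta\in(0,1)$ and $C>0$, depending only on $A$ and $\Omega$, with the following property. Let $w\in H^1(\Omega)$ with $A^*w\in H^1(\Omega)$, and let $u,f\in L^2(\Omega)$. If
\[
AA^*w+u=f\quad\text{and}\quad uw\ge0\quad\text{in }\Omega,
\]
then
\[
|\{|u|>\tau\}|\le C\Big(\frac{\|w\|+\|f\|}\tau\Big)^\theta\qquad\forall\tau>0.
\]
\end{lem}

\begin{proof}
Let $\Lambda=\|w\|+\|f\|$. We may assume that $0<\Lambda\le\tau$. Multiplying $w$, $u$, $f$ and $\tau$ by the same number, we may also assume that $\Lambda\tau=1$. Then $\Lambda\le1$ and $\Lambda/\tau=\Lambda^2$.

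Let $O$ be the union of all cubes $Q\subset\Omega$ with $[f^2]_Q>1$. The Hardy--Littlewood maximal inequality gives $|O|\le C\Lambda^2$. Set
\[
E=\{|u|>\tau,\ w\ne0\}\setminus O,\qquad N=4.
\]
If a cube $Q\subset\Omega$ of side $\ell$ meets $E$, then $[f^2]_Q\le1$. Inequality \eqref{cacc} of the appendix gives
\[
[uw]_{\frac12Q}+\ell^{-2}\big[|\nabla w|^2\big]_{\frac12Q}\le C\ell^4m(Q)^2.
\]
This implies \eqref{H1}. On the set appearing in \eqref{H2} we have $|uw|\ge\tau\gamma\ell^4m(Q)$, so \eqref{H2} holds with $\delta=C/\tau=C\Lambda$. Lemma~\ref{lem:cubes} yields $|E|\le C\Lambda^{\theta_0}$ for some $\theta_0\in(0,1)$.

Finally, \eqref{level}, applied to $w$ and then to $A^*w$, shows that $u=f$ a.e.\ on $\{w=0\}$. Hence $|\{|u|>\tau,\ w=0\}|\le\Lambda^4$. Adding the three bounds proves the lemma with $\theta=\theta_0/2$.
\end{proof}

We now prove the theorem. Let $t\in[4,T-4]$, and consider a time in $I_1$ outside a null set; we omit it from the notation. By \eqref{system} and \eqref{derivatives}, $A^*q=\partial_tq-z$ belongs to $H^1_0(\Omega)$. Set $w=q-\sigma$. Since $A^*1=c^*$, we have $A^*w\in H^1(\Omega)$ and
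\[
AA^*w+u=A\partial_tq+\partial_tz-\sigma Ac^*.
\]
Moreover $uw\ge0$ by \eqref{signs}. Put
\[
U=\|u\|_{L^1(\Omega)},\qquad\Phi=\|q\|+\|A\partial_tq\|+\|\partial_tz\|.
\]
Since $|u|\le1$, integrating the estimate of Lemma~\ref{lem:weak} over $\tau\in(0,1)$ gives
\begin{equation}\label{Ubound}
U\le C(\Phi+|\sigma|)^\theta.
\end{equation}

To eliminate $\sigma$, we show that
\begin{equation}\label{sigma}
\sigma^2U\le2\|q\|^2.
\end{equation}
If $\sigma>0$, then $s_T>0$, so $\int_\Omega u\ge0$ by \eqref{bathtub}. By \eqref{signs}, $q\ge\sigma$ wherever $u>0$. Hence
\[
U\le2\int_\Omega u^+\le2|\{q\ge\sigma\}|\le2\|q\|^2/\sigma^2.
\]
If $\sigma<0$, then $\bar s>0$ and $\int_\Omega u\le0$, and the same argument applies to $u^-$.

By \eqref{sigma} and $U\le|\Omega|$, we have $U^{1/2}(\Phi+|\sigma|)\le C\Phi$. So \eqref{Ubound} gives $U^{1+\theta/2}\le C\Phi^\theta$. Since $\|u\|^2\le U$, we arrive at
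\[
\|u\|^k\le C\Phi^2,\qquad k=2+4/\theta.
\]
Integrating over $I_1$ and using \eqref{derivatives} proves \eqref{window}.

Let $P_T=\{t\in[0,T]\mid\|u(t)\|^k>e_T(t)\}$. Outside $P_T$, inequality \eqref{ET} holds with $\mu=\lambda/k$, by Theorem~\ref{thm:state}. Since $e_T\ge e^{-\lambda}e_T(t)$ on $(t-1,t+1)$, estimate \eqref{window} gives $|P_T\cap(t-1,t+1)|\le Ce_T(t)$. We conclude by summing over the points $t=\tau,\tau+1,\dots$ of $[\tau,T-\tau]$. \qed

\subsection{Proof of Theorem \ref{thm:shape}}

Set $\bar w=\bar p-\bar s$. Then $-\Delta\bar w=y_d-\bar y$. In case (ii) we also have
\begin{equation}\label{bilap}
\Delta^2\bar w=g-\bar a.
\end{equation}

\emph{Step 1: reduction to the nondegeneracy of $\bar w$.} This step adapts the usual argument for bang-bang controls \cite{DH,QW} to the volume constraint, and is valid for every $A$. Suppose that $\bar w$ is nondegenerate on $D$, with exponent $\kappa$, in one of three situations:
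\begin{equation}\label{three}
D=\Omega;\qquad D=\bar\omega\ \text{ and }\ |\bar\omega|=L|\Omega|;\qquad D=\Omega\setminus\bar\omega\ \text{ and }\ \bar s>0.
\end{equation}
By \eqref{bathtub}, $\bar wu\le0$ and $\bar s\int_\Omega u\le0$. Since $(p_T,u)\ge0$, we have for a.e.\ $t$
\begin{equation}\label{growth}
\int_\Omega|\bar w|\,|u|+\bar s\,\Big|\int_\Omega u\Big|=-(\bar p,u)\le(q,u)\le C\|q\|.
\end{equation}
Hence $\int_D|u|\le C\eps^\kappa+C\|q\|/\eps$ for every $\eps>0$, which gives $\int_D|u|\le C\|q\|^{\kappa/(1+\kappa)}$.

Now $u\le0$ on $\bar\omega$ and $u\ge0$ elsewhere, so
\[
\int_\Omega|u|=2\int_{\bar\omega}|u|+\int_\Omega u=2\int_{\Omega\setminus\bar\omega}|u|-\int_\Omega u.
\]
In the second situation of \eqref{three}, $\int_\Omega u\le0$. In the third, $|\int_\Omega u|\le C\|q\|$ by \eqref{growth}. Using \eqref{apriori}, we get in all three situations
\[
\|u\|^2\le\int_\Omega|u|\le C\|q\|^{\kappa/(1+\kappa)}.
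\]
With Theorem~\ref{thm:state}, this proves \eqref{ET} for a.e.\ $t$, with $\mu=\lambda\kappa/(2+2\kappa)$.

\smallskip
\emph{Step 2: a sublevel set estimate.} We deduce the nondegeneracy of $\bar w$ from its equation. For related questions on functions whose Laplacian is bounded below, see \cite{Stein}.

\begin{lem}\label{lem:sublevel}
Let $j\in\{1,2\}$, let $w\in H^1(\Omega)$, and suppose that $\nu=\Delta^jw\in L^2(\Omega)$. Assume that either
\begin{enumerate}[(1)]
\item $\nu\ge0$ in $\Omega$ or $\nu\le0$ in $\Omega$; or
\item $j=2$, $w=\bar w$, $y_d\in H^2(\Omega)$ and $g\in C^{0,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1]$.
\end{enumerate}
Then $w$ is nondegenerate on every set on which $\nu$ is nondegenerate.
\end{lem}

\begin{proof}
In case (1), set $\alpha=1$. Given $\eps\in(0,1)$, we apply Lemma~\ref{lem:cubes} with
\[
N=2j+\alpha,\qquad\tau=\eps^{\alpha/(2N)},\qquad E=\{0<|w|\le\eps,\ |\nu|>\tau\}.
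\]
Let $Q\subset\Omega$ be a cube of side $\ell$, and let $E_\gamma$ be the set on the left of \eqref{H2}. We claim that \eqref{H1} holds and that
\begin{equation}\label{Egamma}
|E_\gamma|\le\frac{C\ell^\alpha}{\gamma\tau}\,m(Q)\,|Q|,
\end{equation}
with constants independent of $\eps$, $\gamma$ and $Q$.

If $\nu$ has constant sign on $Q$, inequality \eqref{signed} of the appendix gives
\[
\ell^{2j}[\nu]_{\frac12Q}+\ell[\nabla w]_{\frac12Q}\le C\ell^Nm(Q).
\]
Both claims follow, since $|\nu|>\tau$ on $E$.

Otherwise we are in case (2), and $\nu=g-\bar a$ by \eqref{bilap}. We cannot have $g<0$ throughout $Q$, nor $g>1$ throughout $Q$. By continuity, $g$ takes a value $g_0\in[0,1]$ in $Q$. By \eqref{bathtub},
\[
\Delta^2w+(\bar a-g_0)=g-g_0,\qquad(\bar a-g_0)w\ge0,\qquad|g-g_0|\le C\ell^\alpha\quad\text{in }Q.
\]
Since $\Delta w=\bar y-y_d\in H^1(\Omega)$, inequality \eqref{cacc} applies. Together with $|\nu w|\le(\bar a-g_0)w+C\ell^\alpha|w|$, it gives
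\[
[\nu w]_{\frac12Q}+\ell^{-2}\big[|\nabla w|^2\big]_{\frac12Q}\le C\ell^{4+2\alpha}m(Q)^2.
\]
Both claims follow again, since $|\nu w|\ge\tau\gamma\ell^{4+\alpha}m(Q)$ on $E_\gamma$.

If $E_\gamma$ is not empty, then $\gamma\ell^N\le\eps$, and so $\ell^\alpha\le\tau^2/\gamma$. Thus \eqref{Egamma} implies \eqref{H2} with $\delta=C\tau$. Lemma~\ref{lem:cubes} gives $|E|\le C\tau^\theta$. By interior regularity $w\in H^{2j}_{\rm loc}(\Omega)$, and by \eqref{level} we have $\nu=0$ a.e.\ on $\{w=0\}$. Therefore, up to a null set,
\[
\{|w|\le\eps\}\subset E\cup\{|\nu|\le\tau\}.
\]
Since $\tau$ is a positive power of $\eps$, the lemma follows.
\end{proof}

\emph{Step 3: case (i).} Let $\psi=y^{s,1}-\bar y$. Then $-\Delta\psi=1-\bar a$ is nonnegative and not identically zero, and $-\Delta\bar p=y_d-\bar y\ge\psi$. The strong maximum principle gives $\psi>0$ and then $\bar p>0$ in $\Omega$. Hence $\bar s>0$. By \eqref{level}, $|\{\bar w=0\}|=0$, so $\bar a$ is the characteristic function of a shape $\bar\omega$.

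On $D=\Omega\setminus\bar\omega$ we have $\Delta\psi=-1$. By Lemma~\ref{lem:sublevel}, $\psi$ is nondegenerate on $D$. So is $\Delta\bar w$, because $-\Delta\bar w\ge\psi$. A second application of the lemma shows that $\bar w$ is nondegenerate on $D$. This is the third situation in \eqref{three}.

\smallskip
\emph{Step 4: case (ii).} If $g\le0$, then $\Delta^2\bar w\le0$. Moreover, as in \cite{LTZ}, \eqref{level} and \eqref{bilap} give $\bar a=g$ a.e.\ on $\{\bar w=0\}$. So $\bar a=0$ there, and $\bar a$ is a characteristic function.

Under either assumption on $g$, Lemma~\ref{lem:sublevel} applies to $\bar w$ with $j=2$. By \eqref{bilap}, $\nu=g-1$ on $\bar\omega$ and $\nu=g$ on $\Omega\setminus\bar\omega$. Conditions (a), (b) and (c) therefore lead respectively to the three situations in \eqref{three}. \qed

\subsection{Proof of Theorem \ref{thm:hausdorff}}

For $t\le T-1$, Duhamel's formula gives
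\[
q(t)=e^{\Delta}q(t+1)-\int_0^1e^{r\Delta}z(t+r)\,dr.
\]
The Dirichlet heat semigroup maps $L^2$ into $L^\infty$ with norm at most $Cr^{-d/4}$, which is integrable on $(0,1)$ for $d\le3$. Theorem~\ref{thm:state} then gives $\|q(t)\|_{L^\infty}\le Ce_T(t)$. The definition of $s(\cdot)$ implies $|\sigma(t)|\le\|q(t)\|_{L^\infty}$. Hence $|p_T(t)-s_T(t)-\bar w|\le\eps$ in $\Omega$, with $\eps=Ce_T(t)$. Consequently, both $\omega$ and $\bar\omega$ lie between $\{\bar w>\eps\}$ and $\{\bar w\ge-\eps\}$, and $a_T(t)=\chi_{\bar\omega}$ outside $\{|\bar w|\le\eps\}$.

Since $d\le3$ and $\Omega$ is Lipschitz, $\bar p$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$ \cite[Theorem 8.30]{GT}. As $\bar s>0$, the set $\{\bar w=0\}$ is compact in $\Omega$. Cover it by finitely many $C^1$ charts in which $\bar w$ is a coordinate. For small $\eps$, these charts show that $\{|\bar w|\le\eps\}$ has measure at most $C\eps$, and that each of its points is within distance $C\eps$ of $\{\bar w>\eps\}$. Choosing $\tau$ large makes $\eps$ small enough on $[\tau,T-\tau]$. \qed

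\section{Examples: optimal shape design for the 2D heat equation}

We apply the results to the two numerical experiments of \cite{LTZ}. In both, $A=-\Delta$, $\Omega=(-1,1)^2$ and $L=1/8$.

The conjecture was drawn from the target $y_d=0.1$, for which $g=0$. Let us check that $\bar s>0$. Otherwise, by \eqref{bathtub} and convexity, $\bar a$ would be optimal among all functions $0\le a\le1$, without the volume constraint. Let $\phi=\cos(\pi x_1/2)\cos(\pi x_2/2)$. The control $0.8\,\phi$ produces the state $1.6\,\pi^{-2}\phi$, so we would have
\[
\|\bar y-y_d\|^2\le0.04-2.56\,\pi^{-4}<0.014.
\]
On the other hand, Talenti's comparison theorem \cite{Talenti} gives $y^{s,1}\le|\Omega|/(4\pi)=1/\pi$. Hence $\int_\Omega\bar y=(\bar a,y^{s,1})\le1/(2\pi)<0.16$. By the Cauchy--Schwarz inequality,
\[
\|\bar y-y_d\|^2\ge\tfrac14(0.4-0.16)^2=0.0144,
\]
a contradiction. So the volume constraint is saturated, and Theorem~\ref{thm:shape}(ii)(b) proves the exponential behavior observed in \cite{LTZ}.

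The second target is $y_d=(2-|x|^2)/20$. For it, the simulations of \cite{LTZ} show both relaxation and a turnpike. Theorems~\ref{thm:state} and~\ref{thm:control} apply in spite of the relaxation. Here $g=1/5$, so Theorem~\ref{thm:shape}(ii)(a) also applies for every value of $L$ for which the static optimum is a shape.

\section{Further comments}

What remains of the conjecture is the removal of the set $P_T$ for operators and targets outside Theorem~\ref{thm:shape}. Our bound on the control at a given time involves $\partial_tz$ and $A\partial_tq$, which \eqref{derivatives} controls only in $L^2$ with respect to time. So the proof does not exclude excursions of the control of exponentially short duration. The rates $\mu$ obtained through Lemma~\ref{lem:cubes} are small, and we do not claim that they are optimal.

We have not addressed the existence of solutions of \dsd. If $\bar a$ is a shape, however, then $a_T(1-a_T)\le|a_T-\bar a|$. Our estimates therefore also bound the amount of relaxation in the dynamical problem.

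Finally, the proof of the upper bound in Theorem~\ref{thm:state} uses only that $\UL$ is a nonempty bounded closed convex subset of $L^2(\Omega)$. It applies to any control constraint of this kind.

\appendix
\section{Energy inequalities}

\paragraph{Local regularity in time.} Let $j\in\{2,3,4\}$, and let $v\in L^2(I_j;H^1_0(\Omega))$ satisfy $\partial_tv-A^*v=f\in L^2(I_j;L^2(\Omega))$. Then
\begin{equation}\label{maxreg}
\int_{I_{j-1}}\big(\|\partial_tv\|^2+\|A^*v\|^2\big)\le C\int_{I_j}\big(\|v\|^2+\|f\|^2\big).
\end{equation}
Indeed, $-A^*$ generates an analytic semigroup on the Hilbert space $L^2(\Omega)$, so it has maximal $L^2$ regularity \cite{deSimon}. This means that, for zero initial data, the solution of $\partial_tV+A^*V=G$ satisfies $\|\partial_tV\|_{L^2(L^2)}+\|A^*V\|_{L^2(L^2)}\le C\|G\|_{L^2(L^2)}$. We apply this, after reversing time, to the product of $v$ and a cutoff in time.

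\paragraph{A Caccioppoli inequality with absorption.} Let $Q\subset\Omega$ be a cube of side $\ell$. Suppose that $w,A^*w\in H^1(Q)$ and $u,f\in L^2(Q)$ satisfy $AA^*w+u=f$ and $uw\ge0$ in $Q$. Then
\begin{equation}\label{cacc}
[uw]_{\frac12Q}+\ell^{-2}\big[|\nabla w|^2\big]_{\frac12Q}\le C\big(\ell^{-4}[w]_Q^2+\ell^4[f^2]_Q\big),
\end{equation}
where $C$ depends only on $A$ and $\Omega$.

To prove it, we rescale to $\ell=1$. Since $\ell\le\operatorname{diam}\Omega$, the ellipticity constant and the bounds on the coefficients remain uniform. All norms below are taken on $Q$. Fix $\eta\in C_c^\infty(Q;[0,1])$ equal to $1$ on $\frac12Q$. Let $n=d+3$ and $\zeta=A^*w$, and set
\[
X=\|\eta^n\zeta\|,\qquad Y=\|\eta^{n-1}\nabla w\|,\qquad W=\|\eta^{n-2}w\|.
\]
Since the $a_{ij}$ are Lipschitz,
\[
|A^*(\eta^{2n}w)-\eta^{2n}\zeta|\le C\big(\eta^{2n-1}|\nabla w|+\eta^{2n-2}|w|\big).
\]
We test $A\zeta+u=f$ with $\eta^{2n}w$, and $A^*w=\zeta$ with $\eta^{2n-2}w$. This gives
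\[
X^2+\int_Q\eta^{2n}uw\le\|f\|W+CX(Y+W),\qquad Y^2\le C(XW+YW+W^2).
\]
By Young's inequality,
\begin{equation}\label{cacc2}
X^2+Y^2+\int_Q\eta^{2n}uw\le C\big(W^2+\|f\|^2\big).
\end{equation}
Let $r=2+2/d$ and $\vartheta=(d+1)/(d+2)$, so that $\frac12=\frac\vartheta r+1-\vartheta$ and $n-2=\vartheta(n-1)$. Sobolev's inequality gives $\|\eta^{n-1}w\|_{L^r}\le C(Y+W)$. By H\"older's inequality and \eqref{cacc2},
\[
W\le\|\eta^{n-1}w\|_{L^r}^\vartheta\|w\|_{L^1}^{1-\vartheta}\le C\big(W+\|f\|\big)^\vartheta\|w\|_{L^1}^{1-\vartheta}.
\]
Hence $W\le C(\|w\|_{L^1}+\|f\|)$. Inserting this in \eqref{cacc2} proves \eqref{cacc}.

\paragraph{Sources of constant sign.} Let $j\in\{1,2\}$ and $w\in H^1(Q)$. If $\nu=\Delta^jw\in L^2(Q)$ has constant sign on $Q$, then
\begin{equation}\label{signed}
\ell^{2j}[\nu]_{\frac12Q}+\ell[\nabla w]_{\frac12Q}\le C[w]_Q,
\end{equation}
where $C$ depends only on $d$.

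Again we take $\ell=1$. Testing the equation with a nonnegative cutoff equal to $1$ on $\frac34Q$ gives $\int_{\frac34Q}|\nu|\le C[w]_Q$. Let $\Gamma\in W^{1,1}_{\rm loc}(\mathbf R^d)$ be the standard fundamental solution of $\Delta^j$, and let $w_1=\Gamma*(\nu\chi_{\frac34Q})$. Then $\|w_1\|_{W^{1,1}(Q)}\le C[w]_Q$. Since $\Delta^j(w-w_1)=0$ in $\frac34Q$, interior estimates bound $\nabla(w-w_1)$ on $\frac12Q$ by $C\|w-w_1\|_{L^1(Q)}$. This proves \eqref{signed}.

\end{document}
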